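\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\K}{{\cal K}_0^n}
\newcommand{\G}{{\cal G}}
\newcommand{\hd}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\smallskip}
\newcommand{\cl}[1]{\par\medskip\noindent\underline{#1}\par\nobreak\smallskip}

\begin{document}
\title{A characterization of the $p$-affine surface area\\ for negative $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Some functionals of convex geometry can be recognized from a short list of properties. The quermassintegrals are the classical example, and the affine surface area is a more recent one.

Blaschke [Bl] defined it for smooth bodies as the integral of a power of the Gauss curvature. Once it had been carried over to all convex bodies (see e.g.\ [Lu 1], [S-W 1]), it turned out to be upper semicontinuous [Lu 1] and a valuation [S]. Ludwig and Reitzner [L-R 1] showed that, apart from volume and constants, essentially no other equi-affine invariant has both properties.

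The $p$-affine surface area $O_p$ is due to Lutwak [Lu 2] for $p\ge1$ and to Hug [H] for $0<p<1$. Ludwig and Reitzner [L-R 2] classified the real valued, upper semicontinuous, $SL(n)$ invariant valuations that vanish on polytopes, and Haberl and Parapatits [H-P] removed the last assumption. These theorems characterize $O_p$ for all $p>0$.

Negative $p$ entered with the work of Meyer and Werner [M-W]. They obtained $O_p$, $p>-n$, from the volume of generalized Santal\'o bodies, and $O_{-n(n+2)}$ from polars of floating bodies. Further interpretations and inequalities followed in [S-W 2] and [W-Y]. Ludwig [Lud] proved that for $p<0$, $p\ne-n$, the functional $O_p$ is a {\it lower} semicontinuous valuation and belongs to a large family of such valuations. She asked for a classification. In particular, she asked whether every lower semicontinuous, $SL(n)$ invariant valuation that is homogeneous of degree $q$, $|q|>n$, is a multiple of $O_p$, where $p=n(n-q)/(n+q)$.

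To our knowledge this question has remained open. The proofs for $p>0$ begin with polytopes, and for $p<0$ the value of $O_p$ on every polytope is $+\infty$.

Here we answer the question for non-negative valuations that are finite on the Euclidean ball. Each of them agrees with a multiple of $O_p$ wherever $O_p$ is finite. Whether it must agree on all convex bodies depends on the degree: this is the case if and only if
$$(n-3)\,|q|<n(n-1).$$
So in dimensions two and three $O_p$ is characterized for every negative $p\neq -n$. In higher dimensions the characterization holds precisely for $-\frac n{n-2}<p<0$ and for $p<-n(n-2)$, and for the other values there are counterexamples (Theorem 10).

The positive part comes from a classification that does not assume homogeneity. It covers all non-negative, lower semicontinuous, $SL(n)$ invariant valuations that are finite on balls and tend to $0$ on small balls (Theorem 9). We do not treat valuations that take negative values, nor those that tend to $0$ neither on small nor on large balls.

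In the first part of the paper we replace polytopes by bodies made of pieces of ellipsoids and prove a sharp upper bound for the valuation. In the second part we prove the lower bound and construct the counterexamples. Dissecting a body into cones, and packing copies of a boundary piece onto a sphere, are ideas of [L-R 1] and [L-R 2]. The averaging argument in Proposition 4 goes back to Schneider [Sch]. The representation in Lemma 6 is of a kind used by Barron [B] and by Klusowski and Barron [K-B].

\newpage

Let $n\ge2$ and let $\K$ be the set of convex bodies in $\R^n$ with $0$ in their interior, with the Hausdorff metric. A function $\Psi:\K\to[0,\infty]$ is a valuation if
$$\Psi(K)+\Psi(L)=\Psi(K\cup L)+\Psi(K\cap L)$$
whenever $K\cup L$ is convex. It is homogeneous of degree $q$ if $\Psi(rK)=r^q\Psi(K)$ for $r>0$.

Let $\kappa$ be the generalized Gauss curvature, $N$ the outer unit normal and $\mu_K$ the surface measure of $\partial K$. For a Borel function $\psi\ge0$ put
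$$\Omega_\psi(K)=\int_{\partial K}\psi(\kappa_0(x))\,\langle x,N(x)\rangle\,d\mu_K(x),\qquad
\kappa_0(x)=\frac{\kappa(x)}{\langle x,N(x)\rangle^{n+1}}.$$
For $-n<p<0$ we have $O_p=\Omega_\psi$ with $\psi(t)=t^{-a}$, $a=-\frac p{n+p}$. For $p<-n$ we have $O_p(K)=O_{n^2/p}(K^0)$, where $K^0$ is the polar body [Lud]. In both cases $O_p$ is homogeneous of degree $q=n\frac{n-p}{n+p}$.

\medskip
We write $B$ for the Euclidean unit ball, $v_n$ for its volume and $\sigma$ for the spherical Lebesgue measure. The letters $u,v,w$ denote non-zero linear forms, and $u_\pm=\max(\pm u,0)$. The letter $E$ denotes a positive definite quadratic form and $Q$ a positive semidefinite one.

A body $K$ is identified with its gauge $g=g_K$ and with $G=g^2$. The functions $G$ make up the set $\G$ of convex functions that are positively homogeneous of degree $2$ and positive off the origin. Intersection and union correspond to maximum and minimum, and convergence is uniform convergence on $S^{n-1}$.

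By Alexandrov's theorem $G$ is twice differentiable almost everywhere, and $D_G=\det(\frac12\nabla^2G)$ equals $\kappa_0$ on $\partial K$. The part of $\Omega_\psi(K)$ that belongs to a cone $C$ is
\begin{equation}
\Omega_\psi(G;C)=\int_{C\cap S^{n-1}}\psi(D_G)\,G^{-n/2}\,d\sigma .
\end{equation}
If $C\subset\{x_n>0\}$ and we write $g(y)=g(y,1)$ for $y\in\R^{n-1}$, this becomes
\begin{equation}
\Omega_\psi(G;C)=\int_{\{y:\,(y,1)\in C\}}\psi\big(g^{n+1}\det\nabla^2g\big)\,g^{-n}\,dy .
\end{equation}

\hd{Remark 1}
{\it
(i) Let $\phi,\chi\ge0$ with $\phi\chi=0$, and let $G$, $G+\phi$, $G+\chi$ be in $\G$. Then $G+\phi+\chi\in\G$, and every valuation satisfies
\begin{equation}
\Psi(G+\phi)+\Psi(G+\chi)=\Psi(G)+\Psi(G+\phi+\chi).
\end{equation}
Each $\Omega_\psi$ is an $SL(n)$ invariant valuation, as two convex functions have the same Hessian almost everywhere on the set where they agree. For the same reason
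$\Omega_\psi(\max(G,G');C)\le\Omega_\psi(G;C)+\Omega_\psi(G';C)$.

(ii) Let $\psi$ be non-increasing. By (1) and (2), $\Omega_\psi(G;C)$ does not increase when a non-negative convex function of the same homogeneity is added to $G$ or to $g$.

(iii) Let $\psi$ be convex and non-increasing, with $\psi(0)=\psi(0+)\le\infty$. Then $\Omega_\psi$ is lower semicontinuous. Indeed, $\psi$ is an increasing limit of bounded functions $\psi_k$ of the same kind. The functions $\varphi_k=\psi_k(0)-\psi_k$ are concave, bounded, continuous and zero at $0$, and for such functions $\Omega_{\varphi_k}$ is upper semicontinuous [L-R 2].
}

\bigskip
From here to the end of the proof of Theorem 9, $\Psi:\K\to[0,\infty]$ is a lower semicontinuous, $SL(n)$ invariant valuation such that
\begin{equation}
\Psi(rB)<\infty\ \mbox{ for all }r>0\qquad\mbox{and}\qquad\lim_{r\to0}\Psi(rB)=0 .
\end{equation}
We define $\psi$ on $(0,\infty)$ by
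\begin{equation}
\Psi(rB)=nv_n\,r^n\,\psi(r^{-2n})
\end{equation}
and write $\Omega=\Omega_\psi$. Then $\psi$ is lower semicontinuous, $\psi(t)=o(\sqrt t)$ as $t\to\infty$, and $\Psi(E)=\Omega(E)$ for all $E$.

Call $G\in\G$ {\it tame} if $\Psi(G+Q)$ is finite for all $Q$ and tends to $0$ as $\|Q\|\to\infty$. Every $E$ is tame by (4). Since $\Psi\ge0$, if the two functions on one side of (3) are tame, then so are the two on the other side. In particular, if $G$ is tame, then so are $G+Q$ and $G+u_+^2$. Hence all functions in
$${\cal C}=\Big\{E+\sum_{j=1}^k (v_j)_+^2:\ k\ge 0\Big\}$$
are tame.

For a finite list $U=(u_1,\dots,u_m)$ let $C(U)=\{x:u_i(x)\le0\mbox{ for all }i\}$. A {\it sign change} of $U$ is one of the $2^m$ lists $(\pm u_1,\dots,\pm u_m)$.

\hd{Lemma 2}
{\it
If $G$ is tame, then the limit
$$\Psi(G;U)=\lim_{\lambda_1,\dots,\lambda_m\to\infty}\Psi\Big(G+\sum_i\lambda_i(u_i)_+^2\Big)$$
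exists and is finite. Moreover

(i) $\Psi(G;U)=\Psi(G;U,u)+\Psi(G;U,-u)$ for every $u$.

(ii) If $G'$ is tame and $|G'-G|\le Au_+^2$ for some constant $A$ and some $u$ in $U$, then $\Psi(G';U)=\Psi(G;U)$.
}

\hd{Proof}
By (3), $\Psi(H+v_+^2)\le\Psi(H)+\Psi(H+v^2)$ for $H\in\G$. Let $R$ be a sum of at most $m$ functions $v_+^2$. By iteration,
\begin{equation}
\Psi(G+\lambda u^2+R)\le 2^m\sup\{\Psi(G+Q):Q\ge\lambda u^2\}.
\end{equation}
The right hand side does not depend on $R$ and tends to $0$ as $\lambda\to\infty$.

Let $G'$ be as in (ii) and $\lambda'\ge\lambda+A$. Put $H=G'+\lambda u_+^2+R$ and $H'=G+\lambda'u_+^2+R$. Then $H'-H$ is non-negative and vanishes on $\{u\le0\}$. By (3) with $\chi=\lambda u_-^2$,
$$\Psi(H')-\Psi(H)=\Psi\big(G+\lambda u^2+(\lambda'-\lambda)u_+^2+R\big)-\Psi(G'+\lambda u^2+R).$$
By (6) this tends to $0$ as $\lambda\to\infty$, uniformly in $\lambda'$ and $R$. Taking $G'=G$ and raising one $\lambda_i$ at a time, we see that the limit exists. The general case gives (ii). Finally, (i) follows from (6) and from (3) with $\phi=\lambda u_+^2$, $\chi=\lambda u_-^2$.

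\bigskip
Note that $\Psi(G;\emptyset)=\Psi(G)$, and that by (i) a longer list has a smaller or equal value. Reordering the $u_i$ or multiplying them by positive numbers has no effect.

\hd{Lemma 3}
{\it
Let $\beta=\sum_jc_j(v_j)_+^2$ with real $c_j$, and suppose that $|\beta|\le Aw^2$. If $E-Aw^2-\sum_j|c_j|v_j^2$ is positive definite, then $E+\beta\in{\cal C}$ and $E+\beta\,1_{\{w>0\}}$ is tame.
}

\hd{Proof}
The first statement follows from $-v_+^2=v_-^2-v^2$. Put $E'=E-Aw^2$ and $\gamma=\beta+Aw^2\ge0$. The function $\gamma$ is $C^1$ and vanishes with its gradient on $\{w=0\}$. So $E'+\gamma1_{\{w>0\}}$ and $E'+\gamma1_{\{w<0\}}$ are convex. They are tame by (3), because $E'$ and $E'+\gamma$ are. Adding $Aw_-^2$ to the first of them gives $E+\beta1_{\{w>0\}}$.

\hd{Proposition 4}
{\it
$\Psi(G;U)=\Omega(G;C(U))$ for all $G\in{\cal C}$ and all $U$. Also, $\Psi=\Omega$ on the functions $E+\beta1_{\{w>0\}}$ of Lemma 3.
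}

\hd{Proof}
Let first $u_1,u_2$ be linearly independent, $w=u_1+u_2$ and $U=(u_1,u_2,-w)$. We show that $\Psi(E;U)=0$.

Put $v_j=u_1-ju_2$ for $j=1,2,3$. Write $w^2=\sum c_jv_j^2$ and let $\beta=\sum c_j(v_j)_+^2$. In the $(u_1,u_2)$-plane, $\beta=w^2$ near one half of the line $w=0$ and $\beta=0$ near the other half. Hence $|\beta|\le Aw^2$ for some $A$. On $\{w\ge0\}$ we have $(v_j)_+\le4(u_1)_+$ and $(v_j)_-\le4(u_2)_+$. Therefore $\phi=\beta1_{\{w>0\}}$ satisfies
$$|\phi|\le A'(u_1)_+^2,\qquad|w_+^2-\phi|\le A'(u_2)_+^2 .$$
For small $\varepsilon>0$, $E+\varepsilon\phi$ is tame by Lemma 3. Three applications of Lemma 2 (ii) give
$$\Psi(E;U)=\Psi(E+\varepsilon\phi;U)=\Psi(E+\varepsilon w_+^2;U)=\Psi(E+\varepsilon w^2;U).$$
The same $\varepsilon$ works for every larger $E$. So $\Psi(E;U)\le\Psi(E+k\varepsilon w^2)$ for all $k\in{\bf N}$, and the right hand side tends to $0$.

\medskip
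Next we show that $\Psi(E;U)=0$ whenever $C(U)$ has empty interior. In this case some non-trivial non-negative combination of the $u_i$ is zero. After shortening and rescaling the list we may assume that $u_1+\dots+u_k=0$, and we use induction on $k$. For $k=2$ the value is $\lim\Psi(E+\lambda u_1^2)=0$. Let $k\ge3$. If $u_1$ and $u_2$ are parallel, we are reduced to a shorter list. Otherwise, with $w=u_1+u_2$,
$$\Psi(E;U)=\Psi(E;U,w)+\Psi(E;U,-w)\le\Psi(E;w,u_3,\dots,u_k)+\Psi(E;u_1,u_2,-w)=0 .$$

Now let $E$ be a multiple of $\|x\|^2$ and let $U$ be arbitrary. Choose a list $V$ such that $C(V')\cap S^{n-1}$ has diameter at most $\varepsilon$ for every sign change $V'$ of $V$. For $T\in SO(n)$,
$$\Psi(E;U)=\sum_{V'}\Psi(E;U\circ T,V')\le\sum_{V':\ TC(V')\cap C(U)\ne\{0\}}\Psi(E;V').$$
We average over $T$, use $\sum_{V'}\Psi(E;V')=\Psi(E)$, and let $\varepsilon\to0$. This gives
$$\Psi(E;U)\le\Psi(E)\,\frac{\sigma(C(U)\cap S^{n-1})}{nv_n}=\Omega(E;C(U)).$$
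Summed over the sign changes of $U$, both sides give $\Psi(E)$. So equality holds, and by $SL(n)$ invariance it holds for all $E$.

Let $G=E+\sum(v_j)_+^2$. By Lemma 2 (i) we may assume that $U$ contains $v_j$ or $-v_j$ for each $j$. By Lemma 2 (ii) we may then replace $(v_j)_+^2$ by $0$ in the first case and by $v_j^2$ in the second. This turns $G$ into a positive definite form that agrees with $G$ on $C(U)$, and the first statement follows. Finally, Lemma 2 gives
$$\Psi(E+\beta1_{\{w>0\}})=\Psi(E;w)+\Psi(E+\beta;-w)=\Omega(E+\beta1_{\{w>0\}}).$$

\hd{Lemma 5}
{\it $\psi$ is convex and non-increasing.}

\hd{Proof}
Let $(\varrho,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane. For an integer $l\ge3$ put $\alpha=\frac\pi{2l}$, $k=2\cos2\alpha$, $v_j=\varrho\sin(\theta-j\alpha)$, $w=\varrho\cos(\theta-2\alpha)$ and
$$\beta=(v_0)_+^2-k(v_1)_+^2+k(v_3)_+^2-(v_4)_+^2 .$$
Since $v_0^2-kv_1^2+kv_3^2-v_4^2=0$, the function $\beta$ is odd. The function $\phi=\beta1_{\{w>0\}}$ equals $v_0^2$, $v_0^2-kv_1^2$ and $v_4^2$ for $\theta$ in $[0,\alpha]$, $[\alpha,3\alpha]$ and $[3\alpha,4\alpha]$ respectively, and it vanishes elsewhere. We have $0\le\phi\le2\varrho^2\sin^2\alpha$ and $|\beta|\le2w^2$.

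Let $\phi_1,\dots,\phi_l$ be the rotations of $\phi$ by the multiples of $4\alpha$. For $b>0$ and $0<c<\frac18$, Proposition 4 and (3) show that
$$G_l=b\Big(\|x\|^2+c\sum_i\phi_i\Big)$$
satisfies $\Psi(G_l)=\Omega(G_l)$. The function $D_{G_l}$ takes the two values
$$b^n(1+c)\qquad\mbox{and}\qquad b^n(1+c-ck-c^2k\sin^2\alpha),$$
each on a set of half the measure of the sphere. For fixed $b$ and $c$ the second value tends to $b^n(1-c)$ as $l\to\infty$.

Let $1<t_1/t_2<\frac97$. For large $l$ we can choose $b=b_l$ and $c=c_l$ so that the two values are exactly $t_1$ and $t_2$. Then $G_l\to b\|x\|^2$ with $b^n=\frac12(t_1+t_2)$. By lower semicontinuity,
$$\psi\Big(\frac{t_1+t_2}2\Big)\le\frac{\psi(t_1)+\psi(t_2)}2 .$$
A measurable midpoint convex function on an interval is convex [Si]. So $\psi$ is locally convex, hence convex. As $\psi(t)=o(\sqrt t)$, it is non-increasing.

\bigskip
From now on $\psi(0)=\psi(0+)$. Let ${\cal S}$ be the set of those $G\in\G$ that are $C^\infty$ off the origin and have positive definite Hessian there. A {\it model} is a function $F\in{\cal S}$ of the form
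$$F=E+\int v_+^2\,d\nu(v),$$
where $\nu$ is a finite positive measure with compact support on the space of linear forms.

\hd{Lemma 6}
{\it
(i) Every model $F$ is tame, and $\Psi(F;U)\le\Omega(F;C(U))$ for all $U$.

(ii) For $G\in{\cal S}$ there is $r>0$ such that on each circular cone of angular radius $r$, $G$ agrees with some model. The number $r$ depends only on $n$, on an upper bound for the $C^{n+3}$ norm of $G$ on $S^{n-1}$ and on a lower bound for $\nabla^2G$.
}

\hd{Proof}
(i) Approximate $\nu$ weakly by finitely supported measures on the same compact set. This gives $F_j\in{\cal C}$ with $F_j\to F$. The Hessians are uniformly bounded above and below and converge almost everywhere. Let $R=Q+\sum(u_i)_+^2$. By Proposition 4 and the continuity of $\psi$,
$$\Psi(F+R)\le\lim_j\Omega(F_j+R)=\Omega(F+R).$$
In particular $\Psi(F+Q)\le\Omega(E+Q)=\Psi(E+Q)$, so $F$ is tame. The second statement follows by dominated convergence.

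\medskip
(ii) We may assume that the axis of the cone is $e_n$. Fourier inversion in polar coordinates, applied to $G(y,1)$ times a fixed cut-off function, gives
$$G(y,1)=\int_{S^{n-2}}f(\theta,\langle y,\theta\rangle)\,d\theta\qquad\mbox{for }\|y\|\le1 .$$
Here $f(\theta,b)$ is smooth, and $\partial_b^3f$ is bounded in terms of the $C^{n+3}$ norm of $G$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-r,r]$ and to $0$ outside $[-2r,2r]$. For $x=(x',x_n)$ put
$$R(x)=\frac12\int_{S^{n-2}}\int_\R\chi(b)\,\partial_b^3f(\theta,b)\,\big(\langle x',\theta\rangle-bx_n\big)_+^2\,db\,d\theta .$$
This is a spherical convolution with a smooth density, so it is smooth off the origin.

For $\|y\|\le r$, $G(y,1)-R(y,1)$ is a polynomial of degree at most $2$. Thus $G=E_1+R$ on $\{\|x'\|\le rx_n\}$ for some quadratic form $E_1$. The signed measure that defines $R$ has total variation $O(r)$, so the matrix of $E_1$ is $\frac12\nabla^2G(e_n)+O(r)$. We rewrite the negative part of the measure by means of $-v_+^2=v_-^2-v^2$. For small $r$ this shows that $E_1+R$ is a model.

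\hd{Proposition 7}
{\it $\Psi(K)\le\Omega(K)$ for every $K\in\K$.}

\hd{Proof}
We first show that every $G\in{\cal S}$ is tame. Take $G_0=\varepsilon\|x\|^2\le G$. Choose $r$ in Lemma 6 so that it works on a $C^{n+3}$ neighborhood of the segment $[G_0,G]$ in ${\cal S}$. Let $(\chi_i)$ be a finite smooth partition of unity, homogeneous of degree $0$. We take each $\chi_i$ supported in a cone $C(U_i)$ which, apart from the origin, lies in the interior of a cone of radius $r$.

For large $l$ we can go from $G_0$ to $G$ within the neighborhood by finitely many steps
$$H\to H+\phi,\qquad\phi=\chi_i\,(G-G_0)/l\ge0 .$$
Suppose that $H$ is tame. Let $F$ be a model that agrees with $H+\phi$ near $C(U_i)$, and put $R=\sum_{u\in U_i}u_+^2$. For large $\lambda$ the function $\chi=F+\lambda R-H-\phi$ is non-negative, and it vanishes on $C(U_i)$. The function $H+\chi$ is convex, since it equals $H+\lambda R$ near $C(U_i)$ and $F+\lambda R$ outside $C(U_i)$. As $H$ and $H+\phi+\chi=F+\lambda R$ are tame, so is $H+\phi$ by (3). Hence $G$ is tame.

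\medskip
Next let $G,G'\in{\cal S}$ agree in a neighborhood of $C(U)\setminus\{0\}$. By a partition of unity, $G'-G=\sum\phi_i$, where $\phi_i$ is smooth, homogeneous of degree $2$, and has compact support in $S^{n-1}\cap\{u_i>0\}$. So $|\phi_i|\le A(u_i)_+^2$. For large $l$, steps of the form $\phi_i/l$ lead from $G$ to $G'$ within ${\cal S}$. Lemma 2 (ii) gives $\Psi(G;U)=\Psi(G';U)$.

For $G\in{\cal S}$ choose $V$ so that, for each sign change $V'$, $G$ agrees with a model $F_{V'}$ near $C(V')\setminus\{0\}$. Then
$$\Psi(G)=\sum_{V'}\Psi(G;V')=\sum_{V'}\Psi(F_{V'};V')\le\sum_{V'}\Omega(G;C(V'))=\Omega(G).$$

Finally let $G\in\G$ be arbitrary. Put $G_j(x)=\int_{SO(n)}G(Tx)\rho_j(T)\,dT$, where $\rho_j\ge0$ is a smooth approximate identity. Then $G_j+\eta\|x\|^2\in{\cal S}$ for $\eta>0$. The distributional Hessian of a convex function dominates the pointwise one, so
$$\nabla^2G_j(x)\ge\int_{SO(n)}T^t\,\nabla^2G(Tx)\,T\,\rho_j(T)\,dT .$$
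The right hand side tends to $\nabla^2G$ in $L^1(S^{n-1})$. As $\psi$ is non-increasing, continuous and bounded on $[\eta^n,\infty)$,
$$\Psi(G+\eta\|x\|^2)\le\limsup_j\Omega(G_j+\eta\|x\|^2)\le\Omega(G+\eta\|x\|^2)\le\Omega(G).$$
It remains to let $\eta\to0$.

\bigskip
For the lower bound we have to cut a body along a hyperplane at a small cost. This is where the dimension enters, through the condition
\begin{equation}
\psi(t)=O(t^{-a})\ \mbox{ as }t\to0,\ \mbox{ for some }a\ge0\mbox{ with }(n-3)\,a<1 .
\end{equation}
If (7) holds, we fix $\delta>0$ such that $\omega=n-3+(n-1)\delta$ satisfies $a\omega<1$.

\hd{Lemma 8}
{\it
Suppose that $\Omega(K)<\infty$ or that (7) holds. For all $u$ and $\varepsilon>0$ there is $L\in\K$ with
$$L\subset K,\qquad L\cap\{u=0\}=K\cap\{u=0\},\qquad\Omega(L)<\varepsilon .$$
}

\hd{Proof}
If $\Omega(K)<\infty$, take $G_L=G_K+\lambda u^2$ with $\lambda$ large and use dominated convergence.

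Assume (7) and let $u=x_n$. On $K_0=K\cap\{x_n=0\}$ consider the concave functions $t(y)=1-g_K(y,0)$ and $s(y)=A-\|y\|^2$, where $A$ is so large that $s\ge1$. For a smooth function $h(t,s)$ that is homogeneous of degree $1$ we have, almost everywhere,
\begin{equation}
\nabla^2h(t,s)=h_t\,\nabla^2t+h_s\,\nabla^2s+h_{tt}\;\xi\otimes\xi,\qquad\xi=\nabla t-\frac ts\nabla s .
\end{equation}
Take $h=(t^{-\delta}+s^{-\delta})^{-1/\delta}$ and $f(y)=h(t(y),s(y))$. Then $f$ is concave and Lipschitz, and $ct\le f\le t$. Here and below $c,c'$ are positive constants. Moreover
$$h_s=(h/s)^{1+\delta}\ge c\,t^{1+\delta},\qquad -h_{tt}=(1+\delta)\,h^{1+2\delta}\,t^{-2-\delta}s^{-\delta}\ge c\,t^{\delta-1},$$
and $\|\xi\|\ge c$ where $t$ is small. So (8) gives
$$\det(-\nabla^2f)\ge c\,t^{(1+\delta)(n-2)+\delta-1}=c\,t^\omega\qquad\mbox{on }K_0 .$$
For $L_\eta=\{(y,z):y\in K_0,\ |z|\le\eta f(y)\}$ it follows that
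$$\Omega(L_1)\le c'\int_{K_0}(1+t^{-a\omega})\,dy<\infty .$$
Passing from $L_1$ to $L_\eta$, $\eta<1$, multiplies $\kappa_0$ by $\eta^{-2}$ and the measure $\langle x,N\rangle d\mu$ by $\eta$. Hence $\Omega(L_\eta)\le\eta\,\Omega(L_1)$. As $f\le t$, we have $L_\eta\subset\mbox{co}[K_0,\pm\eta e_n]\subset K$ for small $\eta$.

\bigskip
We call such an $L$ a {\it lens} for $K$ and $u$. If the part of $K$ on one side of $\{u=0\}$ is replaced by the corresponding part of $L$, the result is convex. Indeed, a segment that joins the two parts crosses the hyperplane in $K$, and hence in $L$.

We can now prove the classification.

\hd{Theorem 9}
{\it
Let $\Psi:\K\to[0,\infty]$ be a lower semicontinuous, $SL(n)$ invariant valuation such that $\Psi(rB)$ is finite for all $r>0$ and tends to $0$ as $r\to0$. Then the function $\psi$ defined by (5) is convex and non-increasing, and

(i) $\Psi(K)=\Omega_\psi(K)$ for every $K\in\K$ with $\Omega_\psi(K)<\infty$.

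(ii) If $\psi$ satisfies (7), then $\Psi(K)=\Omega_\psi(K)$ for every $K\in\K$.
}

\hd{Remarks}
{\it
(i) By Remark 1, every convex non-increasing $\psi:(0,\infty)\to[0,\infty)$ occurs. Nothing is assumed about $\Psi$ on polytopes, and finiteness is assumed only on balls.

(ii) Polarity is a homeomorphism of $\K$. It preserves the convexity of unions and exchanges union and intersection. So the theorem applied to $K\mapsto\Psi(K^0)$ classifies the valuations that tend to $0$ on large balls.
}

\hd{Proof of Theorem 9}
Let ${\cal E}=\{K:\Omega(K)<\infty\}$ in case (i) and ${\cal E}=\K$ in case (ii). By Lemma 5 and Proposition 7 it remains to show that $\Psi\ge\Omega$ on ${\cal E}$. This follows from two claims.

\cl{Claim 1}
For $K\in{\cal E}$ there are numbers $m_K(U)\in[0,\infty]$, depending only on $U$ and $K\cap C(U)$, such that
$$m_K(\emptyset)=\Psi(K),\qquad m_K(U)=m_K(U,u)+m_K(U,-u),\qquad m_K(U)\le\Omega(K;C(U)).$$

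\cl{Claim 2}
Let $K\in{\cal E}$, $G=G_K$ and $\rho=\psi(D_G)G^{-n/2}$. For almost every $x\in S^{n-1}$ and every $\gamma<\rho(x)$ the following holds. For all small $r$ there is a list $U_r$ such that $C(U_r)\cap S^{n-1}$ lies between the caps of radii $r/2$ and $r$ about $x$, and
$$m_K(U_r)\ge\gamma\,\sigma(C(U_r)\cap S^{n-1}).$$

Let $C(U_1),\dots,C(U_k)$ meet pairwise only in $0$. Apply Claim 1 to the sign changes of the list $(U_1,\dots,U_k)$. A sign change that leaves two of the $U_j$ unchanged contributes $0$. Therefore $\sum_jm_K(U_j)\le\Psi(K)$.

Fix $A,\eta>0$. By Claim 2 and Lebesgue's differentiation theorem, almost every point of $\{\rho>0\}$ is the center of arbitrarily small regular sets $C(U)\cap S^{n-1}$ with
$$m_K(U)\ge(1-\eta)\int_{C(U)\cap S^{n-1}}\min(\rho,A)\,d\sigma .$$
Vitali's covering theorem gives $\Psi(K)\ge(1-\eta)\int\min(\rho,A)\,d\sigma$. Letting $\eta\to0$ and $A\to\infty$, we get $\Psi(K)\ge\Omega(K)$.

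\cl{Proof of Claim 1}
Let $H'\subset H$ be bodies in ${\cal E}$ that agree in $\{u\le0\}$. Replace their common part in this halfspace by that of a lens $L$ for $H'$ and $u$, and call the results $\hat H'$ and $\hat H$. Then
$$\Psi(H')+\Psi(\hat H)=\Psi(H)+\Psi(\hat H').$$
We apply Proposition 7 to $\hat H$ and $\hat H'$ and let $\Omega(L)\to0$. As $\Psi\ge0$, we obtain
\begin{equation}
\Psi(H)\le\Psi(H')+\Omega(H;\{u>0\}),\qquad\Psi(H')\le\Psi(H)+\Omega(H';\{u>0\}).
\end{equation}

Let $U=(u_1,\dots,u_m)$ and $C=C(U)$. A {\it completion} is a body $H\in{\cal E}$ with $H\cap C=K\cap C$. Its {\it cost} is $e(H)=\Omega(H;\R^n\setminus C)$. There are completions of arbitrarily small cost: for $i=1,\dots,m$ in turn, replace the part in $\{u_i\ge0\}$ by that of a lens.

Let $H,H'$ be two completions, with gauges $g,g'$. The gauges are Lipschitz and agree on the polyhedral cone $C$. Hence $|g-g'|\le Z_m$ for large $A$, where $Z_k=A\sum_{i\le k}(u_i)_+$. We join $g$ to $g'$ by the three chains
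$$g+Z_k\quad(k=0,\dots,m),$$
$$\max(g+Z_m,\ g'+2Z_k)\quad(k=0,\dots,m),$$
$$g'+2Z_k\quad(k=m,\dots,0).$$
Each chain starts where the previous one ends. By Remark 1 all members are completions of cost at most $e(H)+e(H')$. Two consecutive members are nested and differ only in some $\{u_k>0\}$. So (9) gives
$$\Psi(H)\le\Psi(H')+3m\,\big(e(H)+e(H')\big).$$
Therefore $\Psi(H)$ has a limit in $[0,\infty]$ as $e(H)\to0$. We call it $m_K(U)$.

This number depends only on $U$ and $K\cap C$, and it is at most $\Omega(K;C)$ by Proposition 7. For additivity, let $L$ be a lens for a completion $H$ and a form $u$. Let $H_+$ and $H_-$ arise from $H$ by using $L$ on the side $u\ge0$ and $u\le0$ respectively. They are completions for $(U,u)$ and $(U,-u)$, of cost at most $e(H)+\Omega(L)$, and
$$\Psi(H_+)+\Psi(H_-)=\Psi(H)+\Psi(L).$$
Letting $e(H)$ and $\Omega(L)$ tend to $0$ gives the additivity.

\cl{Proof of Claim 2}
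Let $x$ be a point where $G$ is twice differentiable. In case (i) let it also be a Lebesgue point of $\rho$. We may assume that $x=e_n$, and we use the chart of (2). Let $S\ge0$ be the Hessian of $g$ at $y=0$. Fix $\tau>0$ and $0<\varepsilon<\frac1{10}$.

For small $r$ there is a unique positive definite form $E=E_r$ such that $g_E=\sqrt E$ has the same Taylor polynomial of order two at $y=0$ as $g+\tau(\|y\|^2-r^2)$. As $r\to0$, $E_r$ converges to a positive definite form with determinant
$$d_\tau=g(0)^{n+1}\det(S+2\tau I),$$
and
\begin{equation}
g_E-g=\tau(\|y\|^2-r^2)+o(r^2)\qquad\mbox{for }\|y\|\le2r .
\end{equation}
Let $\Pi\subset\R^{n-1}$ be a polytope that lies between the balls of radii $1-2\varepsilon$ and $1-\varepsilon$ about $0$. Let $C=C(U_r)$ be the cone over $r\Pi$, and $C'$ the cone over $\{\|y\|\le(1+\varepsilon)r\}$.

In case (i) put $g_1=g$. In case (ii) put
$$g_1(y)=g(y)+\frac{\tau r^2}4\,\zeta\Big(\frac yr\Big),\qquad\zeta=t^{1+\delta}s^{-\delta},$$
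where $t(z)=(g_\Pi(z)-1)_+$, $s(z)=9-\|z\|^2$ and $\|z\|\le2$. The function $\zeta$ is convex and vanishes on $\Pi$. For $\|z\|\ge1+\varepsilon$ we have $\zeta\le t\le2(\|z\|^2-1)$.

By (10), for small $r$ we have $g_1=g>g_E$ on $r\Pi$ and $g_1<g_E$ for $(1+\varepsilon)r\le\|y\|\le2r$. So the function equal to $\max(g_1,g_E)$ in $C'$ and to $g_E$ elsewhere is the gauge of a body $K_r\in{\cal E}$. This body agrees with $K$ in $C$.

\medskip
We first show that
\begin{equation}
\Psi(K_r)\ge\Psi(E_r)-o(r^{n-1}).
\end{equation}
There are maps in $SL(n)$, bounded together with their inverses, that transform $E_r$ into $b_r\|x\|^2$, where $b_r\to b>0$. They transform $G_{K_r}$ into $b_r\|x\|^2+\phi$. Here $0\le\phi\le O(r^2)$ on the sphere, and $\phi$ is supported in a cap of radius $O(r)$. Choose $l\ge c\,r^{1-n}$ rotated copies $\phi_i$ of $\phi$ with disjoint supports. By (3),
$$\Psi\Big(b_r\|x\|^2+\sum_i\phi_i\Big)=\Psi(E_r)+l\,\big(\Psi(K_r)-\Psi(E_r)\big).$$
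The function on the left tends to $b\|x\|^2$, and $\Psi(E_r)\to\Psi(b\|x\|^2)$ because $\psi$ is continuous. So (11) follows from lower semicontinuity.

\medskip
On the other hand, Claim 1 applied to the sign changes of $U_r$ gives
$$\Psi(K_r)\le m_K(U_r)+\Omega(K_r;\R^n\setminus C)\le m_K(U_r)+\Omega(E_r;\R^n\setminus C)+\Omega(g_1;C'\setminus C).$$
Together with (11) this yields
\begin{equation}
m_K(U_r)\ge\Omega(E_r;C)-\Omega(g_1;C'\setminus C)-o(r^{n-1}).
\end{equation}
The first term on the right is $(\psi(d_\tau)g(0)^{-n}+o(1))\,\sigma(C\cap S^{n-1})$.

In case (i) the second term is at most $c\,\varepsilon r^{n-1}+o(r^{n-1})$, since $x$ is a Lebesgue point. In case (ii) we have $0<t\le4\varepsilon$ on $C'\setminus C$, and (8) with $h=t^{1+\delta}s^{-\delta}$ gives $\det\nabla^2\zeta\ge c\,t^\omega$ there. By (2) and (7) the second term is then at most
$$c'\,r^{n-1}\int_0^{4\varepsilon}(1+t^{-a\omega})\,dt .$$
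The constants may depend on $x$ and $\tau$, but not on $\varepsilon$, $\Pi$ or $r$.

As $\tau\to0$, $\psi(d_\tau)g(0)^{-n}$ increases to $\rho(x)$. We choose $\tau$ so that this number exceeds $\gamma$, and then $\varepsilon$ small. Now (12) gives Claim 2, and the proof of the theorem is complete.

\bigskip
The next theorem specializes this to homogeneous valuations. It also shows that condition (7) is sharp for powers.

\hd{Theorem 10}
{\it
Let $|q|>n$ and $p=n\frac{n-q}{n+q}$. Let $\Psi:\K\to[0,\infty]$ be a lower semicontinuous, $SL(n)$ invariant valuation, homogeneous of degree $q$, with $\Psi(B)<\infty$. Put $c=\Psi(B)/(nv_n)$. If $c=0$, then $\Psi=0$. If $c>0$, then

(i) $\Psi(K)=c\,O_p(K)$ for every $K\in\K$ with $O_p(K)<\infty$.

(ii) If $(n-3)|q|<n(n-1)$, then $\Psi(K)=c\,O_p(K)$ for every $K\in\K$.

\noindent
In the remaining range the conclusion of (ii) fails:

(iii) If $(n-3)|q|\ge n(n-1)$, there is such a valuation with $c=1$ that vanishes on a polytope.
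}

\hd{Remarks}
{\it
(i) The condition in (ii) always holds for $n\le3$. For $n\ge4$ it means $p>-\frac n{n-2}$ or $p<-n(n-2)$. In particular the functional $O_{-n(n+2)}$ of [M-W] is characterized in every dimension.

(ii) For every $p$ in the theorem, $O_p$ is the largest of these valuations with the value $nv_n$ at $B$.

(iii) For $n\ge4$ the assumption $\Psi(B)<\infty$ cannot be dropped for any $q$. By the Claim below, the function that is $0$ on the set ${\cal O}$ constructed there and $\infty$ elsewhere has all the other properties.
}

\hd{Proof of Theorem 10}
By polarity we may assume that $q>n$. Then $q=n(1+2a)$ with $a=-\frac p{n+p}>0$, and (5) gives $\psi(t)=c\,t^{-a}$. The inequality $(n-3)q<n(n-1)$ is equivalent to $(n-3)a<1$. So everything except (iii) follows from Theorem 9.

\medskip
Let now $(n-3)a\ge1$, so that $n\ge4$. We need two preparations. The first is that
\begin{equation}
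O_p(K)=\infty\quad\mbox{if $\partial K$ contains a convex set of dimension }n-2 .
\end{equation}
To see this, choose the chart of (2) with $y=(t,z)\in\R\times\R^{n-2}$ so that a part of this set corresponds to $\{t=0,\ \|z\|\le2r\}$. After subtraction of a supporting affine function, $g$ lies between $0$ and $A|t|$ for $\|z\|\le2r$.

On $S_j=\{2^{-j}\le t\le2^{1-j},\ \|z\|\le r\}$, convexity then bounds the $z$-derivatives by $O(2^{-j})$ and the $t$-derivative by $O(1)$. The integral of $\det\nabla^2g$ over $S_j$ is at most the measure of the gradient image, so it is $O(2^{-j(n-2)})$. By Jensen's inequality,
$$\int_{S_j}(\det\nabla^2g)^{-a}\,dy\ge c'\,2^{-j}\,2^{ja(n-3)}\ge c' .$$
Summation over $j$ gives (13).

\medskip
The second preparation is the choice of a polytope. Put $k=5n^2$. Take a cyclic polytope with $l>2k$ vertices and with $0$ in its interior. It is simplicial, and any two of its vertices are joined by an edge. Perturb the vertices slightly to points $y_1,\dots,y_l$ whose $nl$ coordinates are algebraically independent over ${\bf Q}$. Let $P$ be the polar of their convex hull, and let $F_i$ be the facet of $P$ that corresponds to $y_i$. Each $F_i\cap F_j$, $i\ne j$, has dimension $n-2$. For $T\in GL(n)$, $T\ne I$, the following hold.

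\smallskip
(a) At most $k$ of the points $Ty_i$ lie on edges of $P^0$.

(b) At most $n$ of the points $Ty_i$ are vertices of $P^0$.
\smallskip

For (a), suppose that $Ty_i\in[y_{i'},y_{i''}]$ for all $i$ in a set $J$. Join each $i\in J$ to $i'$ and $i''$, ignoring loops. Every subgraph of this graph has a vertex of degree at most $4$, so the graph is $5$-colorable. Hence $J$ has an independent subset $J_0$ with $|J_0|\ge|J|/5$. Let ${\bf F}$ be the field generated by the entries of $T$ and the coordinates of the $y_j$, $j\notin J_0$.

For $i\in J_0$, the collinearity of $Ty_i,y_{i'},y_{i''}$ is a polynomial condition on $y_i$ over ${\bf F}$. It does not hold identically in $y_i$. This is clear if $i\notin\{i',i''\}$. If, say, $i=i'$, then $(T-I)y$ would be parallel to $y-y_{i''}$ for all $y$. Letting $y\to\infty$ shows that $T$ is a multiple of $I$, and then $T=I$. Comparing transcendence degrees, we get
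$$nl\le n^2+n(l-|J_0|)+(n-1)|J_0| .$$
So $|J_0|\le n^2$, and (a) follows.

For (b), suppose that $T$ maps an ordered $(n+1)$-tuple of the $y_i$ to another one. Both tuples satisfy the same linear relation, so their $n\times n$ minors are proportional. By algebraic independence this is an identity between distinct irreducible polynomials in the coordinates. Hence the tuples coincide and $T=I$.

\medskip
Let ${\cal O}=\{TP:T\in GL(n)\}$, a closed subset of $\K$. Define
$$\Psi=0\ \mbox{ on }{\cal O},\qquad\Psi=O_p\ \mbox{ on }\K\setminus{\cal O}.$$
This function is lower semicontinuous, $SL(n)$ invariant and homogeneous of degree $q$. That it is a valuation follows from the

\cl{Claim}
Let $H\in{\cal O}$ and $H'\ne H$, where $H'\in{\cal O}$ or $O_p(H')<\infty$. If $H\cup H'$ is convex, then $\{g_H\ne g_{H'}\}$ is connected.

\medskip
Indeed, let $K\cup L$ be convex. The valuation identity is clear if $K$ and $L$ are nested, or if none of the four bodies is in ${\cal O}$. In the remaining case the set $\{g_K\ne g_L\}=\{g_{K\cup L}\ne g_{K\cap L}\}$ is disconnected, and both sides of the identity for $O_p$ are infinite. If one side of the identity for $\Psi$ were finite, its two bodies would contradict the Claim. So both sides are infinite.

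\cl{Proof of the Claim}
We may assume that $H=P$. Put $M=H\cup H'$. If a face of $H$ has a relative interior point in $\partial M$, then the whole face lies in $\partial M$.

Suppose first that $O_p(H')<\infty$. The set $\partial H\cap\partial H'$ lies in $\partial M$. So it is the union of the sets $F\cap H'$, where $F$ runs through the faces of $H$ that lie in $\partial M$. These sets are convex subsets of $\partial H'$, and by (13) they have dimension at most $n-3$. Thus $\{g_H=g_{H'}\}$ is contained in finitely many subspaces of codimension $2$, and its complement is connected.

\medskip
Now let $H'\in{\cal O}$. By symmetry we may assume that $W=\{g_H>g_{H'}\}$ is not empty. Each facet of $H$ either misses $W$ or has its relative interior in $W$. Let $W_0$ be a component of $W$, and let $J\neq\emptyset$ be the set of those $j$ for which the relative interior of $F_j$ lies in $W_0$.

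Take $j\in J$, $i\notin J$ and a relative interior point $z$ of $F_i\cap F_j$. Then $z\notin W$, since otherwise $i\in J$. So $g_{H'}(z)=g_H(z)=1$. There is a vertex $y'$ of $H'^0$ such that $g_{H'}=\langle\cdot,y'\rangle$ on an open subset of the cone over $F_j$ that has $z$ in its closure. On this open set $g_M=g_{H'}<g_H$. By the convexity of $g_M$ we get $\langle\cdot,y'\rangle\le g_M\le g_H$ everywhere, that is, $y'\in P^0$. Also $\langle z,y'\rangle=1$ and $y'\ne y_j$. Therefore
$$\mbox{for all $j\in J$ and $i\notin J$, the segment $[y_i,y_j)$ contains a vertex of $H'^0$.}$$
Fixing $j$ and using (a), we find $l-|J|\le k$, so $|J|>k$. Fixing $i\notin J$ and using (a) again, we find that $y_i$ itself is a vertex of $H'^0$. Then $g_{H'}\ge g_H$ on $F_i$. So $W$ meets only facets with index in $J$, and $W=W_0$ is connected.

Suppose that $\{g_{H'}>g_H\}$ is not empty either. Then the same argument applies with $H$ and $H'$ exchanged. Every facet of the polytope $M$ contains a facet of $H$ or of $H'$. By what we have shown, it corresponds to a common vertex of $H^0$ and $H'^0$. As $M$ has at least $n+1$ facets, this contradicts (b). Hence $\{g_H\ne g_{H'}\}=W$ is connected.

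This proves the Claim and part (iii).

\end{document}
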